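\documentclass[11pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumerate}
\usepackage{esint}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Wloc}{W^{s,2}_{\mathrm{loc}}}
\newcommand{\dd}{\,\mathrm{d}}

\title[A short proof of the Liouville theorem for singular solutions]{A short proof of the Liouville theorem for singular solutions to nonlocal equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Liouville theorem of Kim and Lee for singular solutions to nonlocal linear equations with measurable kernels. A truncation and duality argument shows that any two solutions blowing up at a point have proportional singular parts. It needs neither a growth estimate nor a comparison principle. We also construct the fundamental solution directly, so that the whole proof rests on the Sobolev inequality and the standard interior estimates.
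\end{abstract}

\maketitle

\section{Introduction}

A one-sided bound leaves a harmonic function very little freedom at an isolated singularity. B\^ocher~\cite{Boc03} proved that a nonnegative harmonic function in a punctured ball becomes harmonic in the whole ball once a multiple of the fundamental solution is subtracted. Consequently, for $n>2$, the functions $a|x|^{2-n}+b$ are the only harmonic functions in $\R^n\setminus\{0\}$ with a one-sided bound at the origin and a one-sided bound at infinity. Equations with variable coefficients were treated by Gilbarg--Serrin~\cite{GS56} and Serrin--Weinberger~\cite{SW66}.

For the fractional Laplacian, B\^ocher type theorems are due to Li--Wu--Xu~\cite{LWX18}, Li--Liu--Wu--Xu~\cite{LLWX20}, and, for semilinear equations under a sharp growth condition, Li--Shen--Xie~\cite{LSX26}. L\'evy operators were studied by Klimsiak~\cite{Kli25} and Dunst--Klimsiak~\cite{DK26}. All these operators can be applied to smooth test functions. This is in general impossible for
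\begin{equation*}
\cL u(x)=2\,\mathrm{p.v.}\int_{\R^n}(u(x)-u(y))k(x,y)\dd y
\end{equation*}
when the kernel $k$ is only assumed to be measurable and to satisfy
\begin{equation*}
\Lambda^{-1}|x-y|^{-n-2s}\le k(x,y)=k(y,x)\le \Lambda|x-y|^{-n-2s}.
\end{equation*}
Here and below $n\ge2$, $s\in(0,1)$, and $\Lambda\ge1$. For such operators Kim--Lee~\cite{KL25} proved the following three theorems, of which the second is their main result. The terminology is recalled in Section~\ref{sec-prelim}.

\begin{theorem}[Fundamental solution]\label{thm-FS}
There is exactly one function $\Phi:\R^n\to[0,\infty]$ such that
\begin{enumerate}[(i)]
\item for every $\varphi\in C_c^\infty(\R^n)$,
\begin{equation*}
\int_{\R^n}\int_{\R^n}(\Phi(x)-\Phi(y))(\varphi(x)-\varphi(y))k(x,y)\dd y\dd x=\varphi(0);
\end{equation*}
\item $\Phi$ is $\cL$-superharmonic in $\R^n$ and $\cL$-harmonic away from the origin\textup{;}
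\item $\Phi(x)\to\infty$ as $x\to0$, and $\Phi(x)\to0$ as $|x|\to\infty$.
\end{enumerate}
Furthermore, $C^{-1}|x|^{2s-n}\le\Phi(x)\le C|x|^{2s-n}$ for all $x\neq0$, where $C=C(n,s,\Lambda)$.
\end{theorem}

\begin{theorem}[Liouville theorem]\label{thm-Liouville}
If an $\cL$-harmonic function $u$ in $\R^n\setminus\{0\}$ is bounded on one side near the origin and on one side \textup{(}not necessarily the same\textup{)} near infinity, then there are $a,b\in\R$ with
\begin{equation*}
u=a\Phi+b\quad\text{in }\R^n\setminus\{0\}.
\end{equation*}
\end{theorem}

\begin{theorem}[B\^ocher type theorem]\label{thm-Bocher}
Suppose that $\Omega\subset\R^n$ is open, that $0\in\Omega$, and that $u$ is $\cL$-harmonic in $\Omega\setminus\{0\}$ and bounded from below near the origin. Then, for some $a\ge0$, the function $u-a\Phi$ extends to an $\cL$-harmonic function in $\Omega$.
\end{theorem}

The purpose of this paper is to give simpler proofs of these results. The argument in \cite{KL25} starts from the isolated singularity theorem of \cite{KL24}, which says that a solution bounded from below either has a removable singularity or is comparable to $|x|^{2s-n}$. That theorem is itself proved by capacity estimates and a Moser iteration adapted to the singularity. It is combined with the theory of superharmonic functions of Korvenp\"a\"a--Kuusi--Palatucci~\cite{KKP17}, the Green function estimates of Kassmann--Kim--Lee~\cite{KKL23}, a localized comparison principle, and a Harnack inequality on annuli.

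We use none of these results, and we never estimate the growth of $u$. The idea is as follows. Suppose that $u\to\infty$ at the origin, and let $v$ be the difference between $u$ and its harmonic replacement in a ball $B$. Concave truncations of $v$ have finite energy, so they can be used to test the equation $\cL w=f$ in $B$. They are also supersolutions. This sign information, together with the continuity of $w$ at the origin, forces
\begin{equation*}
\int_B vf\dd x=c\,w(0)
\end{equation*}
with $c$ independent of $f$; see Lemma~\ref{lem-key}. Hence $v$ is determined up to a constant factor. Applying this to $\Phi$ and to $u+\Phi$ gives Theorem~\ref{thm-Bocher}, and Theorem~\ref{thm-Liouville} follows from the Harnack inequality in balls. Since the existence of $\Phi$ is obtained in \cite{KL25} from the results listed above, we also give a direct construction. It yields the lower bound in Theorem~\ref{thm-FS} for all $x\ne0$, whereas \cite{KL25} states it near the origin.

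The individual devices are known. Subtracting the harmonic replacement and adding the fundamental solution are steps in the proof of B\^ocher's theorem by Axler--Bourdon--Ramey~\cite{ABR92}. The identity above says that $v$ solves $\cL v=c\delta_0$ in the duality sense of Littman--Stampacchia--Weinberger~\cite{LSW63}; for nonlocal operators, see Karlsen--Petitta--Ulusoy~\cite{KPU11}, Petitta~\cite{Pet16}, and \cite{KKL23}. Recovering a concentrated measure from truncations at high levels is the idea behind the renormalized solutions of Dal Maso--Murat--Orsina--Prignet~\cite{DMOP99}. Klimsiak~\cite{Kli20} studies renormalized and duality solutions of nonlocal equations with a prescribed measure. The elementary inequality \eqref{eq-concave} is a form of one in Brasco--Parini~\cite[Appendix~A]{BP16}, and the link between Green functions and reproducing kernels, on which our construction of $\Phi$ is based, goes back to Bergman--Schiffer~\cite{BS53}.

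Section~\ref{sec-prelim} fixes the notation and states the results that we quote. The function $\Phi$ is constructed in Section~\ref{sec-FS}. Theorems~\ref{thm-Bocher} and~\ref{thm-Liouville} are proved in Sections~\ref{sec-Bocher} and~\ref{sec-Liouville}, which use only the defining properties of $\Phi$ and can be read before Section~\ref{sec-FS}.

\section{Preliminaries}\label{sec-prelim}

This section contains the definitions, which are those of \cite{KL25}, and the standard facts that we need. The set $\Omega\subset\R^n$ is always open, and $B_r=B_r(0)$. The notation $X\lesssim Y$ means $X\le CY$, with $C=C(n,s,\Lambda)$ unless we say otherwise. We write
\begin{equation*}
\cE(u,v)\coloneqq\int_{\R^n}\int_{\R^n}(u(x)-u(y))(v(x)-v(y))k(x,y)\dd y\dd x,
\end{equation*}
and $|\cE|(u,v)$ denotes the integral of the absolute value of this integrand. The tail space $L^1_{2s}(\R^n)$ consists of the measurable functions $u$ with $\int_{\R^n}|u(y)|(1+|y|)^{-n-2s}\dd y<\infty$.

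\begin{definition}
We call $u\in\Wloc(\Omega)\cap L^1_{2s}(\R^n)$ a \emph{weak solution} in $\Omega$ if $\cE(u,\varphi)=0$ for every $\varphi\in C_c^\infty(\Omega)$, and a \emph{weak supersolution} if $\cE(u,\varphi)\ge0$ for every such $\varphi\ge0$. A weak solution that is continuous in $\Omega$ is called \emph{$\cL$-harmonic} in $\Omega$.
\end{definition}

These properties are local, by a partition of unity. Superharmonicity is needed only to verify Theorem~\ref{thm-FS}(ii). For nonnegative functions its definition reads as follows.

\begin{definition}\label{def-super}
A lower semicontinuous, a.e.\ finite function $u:\R^n\to[0,\infty]$ is \emph{$\cL$-superharmonic} in $\R^n$ if $u\ge v$ in $D$ whenever $D$ is a bounded open set and $v\in C(\overline D)$ is a weak solution in $D$ with $v_+\in L^\infty(\R^n)$ and $v\le u$ on $\R^n\setminus D$.
\end{definition}

We work in the energy space
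\begin{equation*}
H\coloneqq\{w\in L^{2n/(n-2s)}(\R^n):\|w\|<\infty\},\qquad \|w\|\coloneqq\cE(w,w)^{1/2}.
\end{equation*}
It is a Hilbert space with inner product $\cE$, and the Sobolev inequality $\|w\|_{L^{2n/(n-2s)}(\R^n)}\lesssim\|w\|$ holds on it; see \cite[Theorem~6.5]{DNPV12} and \cite{BGV21}. For a measurable set $E$, let $H_E$ be the closed subspace of functions vanishing a.e.\ outside $E$. For the seminorm
\begin{equation*}
N_r(u)\coloneqq\left(\fint_{B_r}u^2\dd x\right)^{1/2}+r^{2s}\int_{\R^n\setminus B_{r/2}}\frac{|u(y)|}{|y|^{n+2s}}\dd y,
\end{equation*}
the H\"older and Sobolev inequalities give
\begin{equation}\label{eq-Sobolev}
N_r(w)\lesssim r^{s-n/2}\|w\|\quad\text{for }w\in H.
\end{equation}
In particular, $H\subset\Wloc(\R^n)\cap L^1_{2s}(\R^n)$.

We use without comment that $\Wloc(\Omega)$ is stable under composition with Lipschitz functions, under multiplication by smooth functions, and under products of bounded elements. Likewise, a function in $\Wloc(\Omega)$ that vanishes outside a compact set $K\subset\Omega$ belongs to $H_K$. Such functions are admissible test functions.

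\begin{lemma}\label{lem-test}
Let $u\in\Wloc(\Omega)\cap L^1_{2s}(\R^n)$ and let $K\subset\Omega$ be compact. Then $|\cE|(u,\varphi)\le C\|\varphi\|$ for all $\varphi\in H_K$, with $C$ independent of $\varphi$. If $u$ is a weak solution in $\Omega$, then $\cE(u,\varphi)=0$ for all $\varphi\in H_K$.
\end{lemma}

\begin{proof}
Take an open set $U$ with $K\subset U\Subset\Omega$. The integral over $U\times U$ is at most $C\|\varphi\|$ by the Cauchy--Schwarz inequality. Since $k(x,y)\le C(1+|y|)^{-n-2s}$ for $x\in K$ and $y\notin U$, the remaining part is at most $C\int_K(1+|u|)|\varphi|\dd x\le C\|\varphi\|$. For the second assertion, approximate $\varphi$ in $H$ by its mollifications and apply the first assertion to a slightly larger compact set.
\end{proof}

The only other results that we quote are the interior estimates of Di Castro--Kuusi--Palatucci. Part (a) below is \cite[Theorems~1.1 and~1.2]{DCKP16}, and parts (b) and (c) are \cite[Theorems~1.1 and~1.2]{DCKP14}. See also \cite{Coz17,KKP17} for the formulation of this theory in the class $\Wloc\cap L^1_{2s}$.

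\begin{theorem}[Interior estimates]\label{thm-interior}\leavevmode
\begin{enumerate}[(a)]
\item A weak solution $u$ in $\Omega$ has a representative that is continuous in $\Omega$. If $B_r\subset\Omega$, this representative satisfies $|u(0)|\lesssim N_r(u)$.
\item If $u$ is $\cL$-harmonic in $B_{4r}(x)$ and $u\ge0$ in $\R^n$, then $\sup_{B_r(x)}u\lesssim\inf_{B_r(x)}u$.
\item If $u\ge0$ is a weak supersolution in $\R^n$, then $\fint_{B_r}u\dd x\lesssim\essinf_{B_r}u$ for all $r>0$.
\end{enumerate}
\end{theorem}

Point values of weak solutions always refer to the continuous representative.

Finally, let $D$ be $\R^n$ or a ball centered at the origin, and let $f\in C_c^\infty(D\setminus\{0\})$. By the Riesz representation theorem there is a unique $G_Df\in H_D$ with
\begin{equation}\label{eq-potential}
\cE(G_Df,\varphi)=\int_{\R^n}f\varphi\dd x\quad\text{for all }\varphi\in H_D.
\end{equation}
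Since $f$ vanishes near the origin, $G_Df$ is a weak solution there, and is therefore continuous there. The number $G_Df(0)$ depends linearly on $f$. We write $G$ for $G_{\R^n}$.

\section{Fundamental solution}\label{sec-FS}

In this section we prove Theorem~\ref{thm-FS}, apart from the uniqueness, which is deduced in Section~\ref{sec-Liouville}. We represent evaluation at the origin on the space of finite energy solutions in $B_r$. The representing functions for different radii agree outside the larger ball, so they fit together without any compactness argument.

\begin{proof}[Proof of Theorem~\ref{thm-FS}, existence and bounds]
\emph{Step 1: Construction.} Let $Y_r$ be the orthogonal complement of $H_{B_r}$ in $H$. Its elements are weak solutions in $B_r$, so $|w(0)|\lesssim r^{s-n/2}\|w\|$ for $w\in Y_r$, by Theorem~\ref{thm-interior}(a) and \eqref{eq-Sobolev}. Hence there is $\Psi_r\in Y_r$ with
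\begin{equation}\label{eq-Psi}
\cE(\Psi_r,w)=w(0)\quad\text{for all }w\in Y_r,\qquad\|\Psi_r\|\lesssim r^{s-n/2}.
\end{equation}
If $f\in C_c^\infty(\R^n\setminus\overline B_r)$, then $Gf\in Y_r$, and so $\int\Psi_rf\dd x=\cE(Gf,\Psi_r)=Gf(0)$. The right-hand side does not involve $r$. Thus $\Psi_\rho=\Psi_r$ a.e.\ outside $B_r$ whenever $\rho<r$, and we may define $\Phi\in\Wloc(\R^n\setminus\{0\})$ by requiring that $\Phi=\Psi_r$ a.e.\ outside $B_r$ for every $r>0$. Then
\begin{equation}\label{eq-dual-Phi}
\int_{\R^n}\Phi f\dd x=Gf(0)\quad\text{for all }f\in C_c^\infty(\R^n\setminus\{0\}).
\end{equation}
If $f\ge0$, then $\|(Gf)_-\|^2\le-\cE(Gf,(Gf)_-)\le0$ by \eqref{eq-potential}, so $Gf\ge0$. Therefore $\Phi\ge0$.

\emph{Step 2: The equation.} Fix $\varphi\in C_c^\infty(\R^n)$; in this step the constants may depend on $\varphi$. The integral $\int|\varphi(x)-\varphi(y)|^2k(x,y)\dd y$ is bounded in $x$. The Cauchy--Schwarz inequality and \eqref{eq-Sobolev} therefore give
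\begin{equation}\label{eq-small}
|\cE|(z,\varphi)\lesssim r^{n/2}\|z\|\quad\text{and}\quad\|z\|_{L^1(\R^n)}\lesssim r^{s+n/2}\|z\|\quad\text{for }z\in H_{B_r}.
\end{equation}
Put $r_j=2^{-j}$ and $z_j=\Psi_{r_{j+1}}-\Psi_{r_j}\in H_{B_{r_j}}$, so that $\Phi=\Psi_1+\sum_{j\ge0}z_j$ a.e. By \eqref{eq-Psi} and \eqref{eq-small}, we have $|\cE|(z_j,\varphi)\lesssim r_j^s$ and $\|z_j\|_{L^1(\R^n)}\lesssim r_j^{2s}$. Both bounds are summable. Hence $\Phi\in L^1_{2s}(\R^n)$, $|\cE|(\Phi,\varphi)<\infty$, and
\begin{equation*}
\cE(\Phi,\varphi)=\lim_{j\to\infty}\cE(\Psi_{r_j},\varphi).
\end{equation*}
To compute the limit, write $\varphi=z+w$ with $z\in H_{B_r}$ and $w\in Y_r$. Then $\cE(\Psi_r,\varphi)=w(0)$. Moreover $\|z\|^2=\cE(z,\varphi)$, so $\|z\|\lesssim r^{n/2}$ by \eqref{eq-small}. Apply Theorem~\ref{thm-interior}(a) to $w-\varphi(0)$, and use $|\varphi(y)-\varphi(0)|\lesssim|y|^s$ and \eqref{eq-Sobolev}:
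\begin{equation*}
|w(0)-\varphi(0)|\lesssim N_r(\varphi-\varphi(0))+N_r(z)\lesssim r^s.
\end{equation*}
This proves (i). In particular, $\Phi$ is a weak solution in $\R^n\setminus\{0\}$. We take its continuous representative there and set $\Phi(0)=\infty$.

\emph{Step 3: The bounds.} Let $x\ne0$ and $r=|x|/4$, so that $B_r(x)\subset B_{5r}\setminus B_r$. Theorem~\ref{thm-interior}(b), \eqref{eq-Sobolev}, and \eqref{eq-Psi} give
\begin{equation*}
\Phi(x)\lesssim\fint_{B_r(x)}\Psi_r\dd y\lesssim N_{5r}(\Psi_r)\lesssim r^{2s-n}.
\end{equation*}
By rescaling a fixed bump function, choose $f\in C_c^\infty(B_r(x))$ with $0\le f\le1$, $\int f^2\dd y\gtrsim r^n$, and $\|f\|^2\lesssim r^{n-2s}$. From $\int f^2\dd y=\cE(Gf,f)\le\|Gf\|\|f\|$ we get $\|Gf\|^2\gtrsim r^{n+2s}$. Since $Gf$ is a nonnegative weak supersolution in $\R^n$, parts (b) and (c) of Theorem~\ref{thm-interior} and \eqref{eq-dual-Phi} yield
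\begin{equation*}
r^n\Phi(x)\gtrsim\int_{\R^n}\Phi f\dd y=Gf(0)\gtrsim\fint_{B_{5r}}Gf\dd y\gtrsim r^{-n}\int_{\R^n}f\,Gf\dd y=r^{-n}\|Gf\|^2\gtrsim r^{2s}.
\end{equation*}
This proves the two-sided bound, and with it (iii).

\emph{Step 4: Superharmonicity.} By (iii), $\Phi:\R^n\to[0,\infty]$ is continuous. Let $D$ and $v$ be as in Definition~\ref{def-super}, and let $\varepsilon>0$. The set $K=\{x\in\overline D:v(x)\ge\Phi(x)+\varepsilon\}$ is a compact subset of $D\setminus\{0\}$, and $\varphi=(v-\Phi-\varepsilon)_+$ belongs to $H_K$. By Lemma~\ref{lem-test}, $\|\varphi\|^2\le\cE(v-\Phi,\varphi)=0$. Hence $v\le\Phi+\varepsilon$ in $D$, and (ii) follows on letting $\varepsilon\to0$.
\end{proof}

\section{B\^ocher type theorem}\label{sec-Bocher}

This section contains the main step of the paper. The following lemma determines the singular part of a solution that blows up, up to a constant factor. The only regularity result used in its proof is the continuity of weak solutions.

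\begin{lemma}\label{lem-key}
Let $B=B_R\Subset\Omega$. Suppose that $u$ is $\cL$-harmonic in $\Omega\setminus\{0\}$ and that $u(x)\to\infty$ as $x\to0$. Then there are a constant $c$ and an $\cL$-harmonic function $h$ in $B$, equal to $u$ outside $B$, such that
\begin{equation}\label{eq-key}
\int_B(u-h)f\dd x=c\,G_Bf(0)\quad\text{for all }f\in C_c^\infty(B\setminus\{0\}).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: Harmonic replacement.} Fix $\eta\in C_c^\infty(B)$ with $\eta=1$ in $B_{R/2}$. Then $(1-\eta)u\in\Wloc(\Omega)\cap L^1_{2s}(\R^n)$. By Lemma~\ref{lem-test} and the Riesz representation theorem, there is $z\in H_B$ such that $h\coloneqq(1-\eta)u-z$ satisfies $\cE(h,\varphi)=0$ for all $\varphi\in H_B$. In particular, $h$ is $\cL$-harmonic in $B$. The function
\begin{equation*}
v\coloneqq u-h=\eta u+z\in\Wloc(\R^n\setminus\{0\})\cap L^1(\R^n)
\end{equation*}
vanishes outside $B$ and tends to $\infty$ at the origin. By Lemma~\ref{lem-test}, applied in $\Omega\setminus\{0\}$,
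\begin{equation}\label{eq-v}
|\cE|(v,\varphi)<\infty\quad\text{and}\quad\cE(v,\varphi)=0\quad\text{if $\varphi\in H_B$ vanishes near the origin.}
\end{equation}
We also have $|\cE|(v,\eta)<\infty$. Indeed, the pairs with $|x-y|\ge R/4$ contribute a finite amount because $v\in L^1(\R^n)$. Any other pair with $\eta(x)\ne\eta(y)$ has both points in $B_{2R}\setminus\overline B_{R/4}$, where the Cauchy--Schwarz inequality applies. We set $c\coloneqq\cE(v,\eta)$.

\emph{Step 2: Truncation.} For $j\in\mathbb N$ let
\begin{equation*}
F_j(t)\coloneqq\int_0^t\min\{1,(j+1-\tau)_+\}\dd\tau,\qquad v_j\coloneqq F_j(v).
\end{equation*}
The function $F_j$ is concave and $1$-Lipschitz. It equals $t$ for $t\le j$ and is constant for $t\ge j+1$. Thus $v_j$ is constant near the origin, and so $v_j\in H_B$. By dominated convergence,
\begin{equation}\label{eq-conv}
v_j\to v\text{ in }L^1(\R^n),\qquad\cE(v_j,\varphi)\to\cE(v,\varphi)\quad\text{whenever }|\cE|(v,\varphi)<\infty.
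\end{equation}
We claim that
\begin{equation}\label{eq-positive}
\liminf_{j\to\infty}\cE(v_j,\varphi)\ge0\quad\text{if $\varphi\in H_B$ and $0\le\varphi\le M$ near the origin for some $M<\infty$.}
\end{equation}
Using a cut-off function, write $\varphi=\varphi_0+\psi$, where $\varphi_0\in H_B$ vanishes near the origin and $\psi\in H_B$ satisfies $0\le\psi\le M$ in $\R^n$. By \eqref{eq-v} and \eqref{eq-conv}, $\cE(v_j,\varphi_0)\to0$. Concavity gives $F_j'(t)(t-\tau)\le F_j(t)-F_j(\tau)\le F_j'(\tau)(t-\tau)$, and hence
\begin{equation}\label{eq-concave}
(F_j(t)-F_j(\tau))(p-q)\ge(t-\tau)\bigl(F_j'(t)p-F_j'(\tau)q\bigr)\quad\text{for }t,\tau\in\R,\ p,q\ge0.
\end{equation}
Since $F_j'$ is bounded and Lipschitz and vanishes on $[j+1,\infty)$, the function $F_j'(v)\psi$ vanishes near the origin and belongs to $H_B$. So \eqref{eq-concave} and \eqref{eq-v} give
\begin{equation*}
\cE(v_j,\psi)\ge\cE(v,F_j'(v)\psi)=0,
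\end{equation*}
which proves \eqref{eq-positive}.

\emph{Step 3: Duality.} Let $f\in C_c^\infty(B\setminus\{0\})$ and $\lambda<G_Bf(0)$. Since $G_Bf$ is continuous at the origin, \eqref{eq-positive} applies to $\varphi=G_Bf-\lambda\eta$. On the other hand, \eqref{eq-potential} and \eqref{eq-conv} show that
\begin{equation*}
\cE(v_j,\varphi)=\int_Bv_jf\dd x-\lambda\cE(v_j,\eta)\longrightarrow\int_Bvf\dd x-\lambda c.
\end{equation*}
Thus $\int_Bvf\dd x\ge\lambda c$. Letting $\lambda\to G_Bf(0)$, we obtain $\int_Bvf\dd x\ge c\,G_Bf(0)$. The same inequality for $-f$ gives \eqref{eq-key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-Bocher}]
Fix $B=B_R\Subset\Omega$. Both $\Phi$ and $u+\Phi$ are $\cL$-harmonic in $\Omega\setminus\{0\}$ and tend to $\infty$ at the origin. Let $(c_1,h_1)$ and $(c_2,h_2)$ be the respective pairs given by Lemma~\ref{lem-key}. We have $c_1\ne0$, for otherwise \eqref{eq-key} would give $\Phi=h_1$ in $B\setminus\{0\}$, while $h_1$ is bounded near the origin. With $\gamma=c_2/c_1$, the two identities \eqref{eq-key} imply that
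\begin{equation*}
u+\Phi-h_2=\gamma(\Phi-h_1)
\end{equation*}
in $B\setminus\{0\}$, and both sides vanish a.e.\ outside $B$. Put $a=\gamma-1$. Then $u-a\Phi=h_2-\gamma h_1$ extends to an $\cL$-harmonic function in $B$. It is also $\cL$-harmonic in $\Omega\setminus\{0\}$, and hence in $\Omega$. Finally, $a\ge0$ because $u$ is bounded from below near the origin.
\end{proof}

\begin{remark}
By Theorem~\ref{thm-FS}, the function $u$ in Theorem~\ref{thm-Bocher} satisfies $\cE(u,\varphi)=a\varphi(0)$ for all $\varphi\in C_c^\infty(\Omega)$. Its singularity is removable if $a=0$, and $u$ is comparable to $|x|^{2s-n}$ near the origin if $a>0$. So the weak B\^ocher theorem of \cite{KL25} and the isolated singularity theorem for $\cL$, which are ingredients of the original proof, are consequences of ours. The nonlinear equations of \cite{KL24} are not covered, since duality requires linearity.
\end{remark}

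\section{Liouville theorem for singular solutions}\label{sec-Liouville}

Once the singular part has been subtracted, only an entire solution with a one-sided bound remains.

\begin{proof}[Proof of Theorem~\ref{thm-Liouville}]
By Theorem~\ref{thm-Bocher}, applied to $u$ or $-u$ with $\Omega=\R^n$, there is $a\in\R$ such that $v=u-a\Phi$ extends to an $\cL$-harmonic function in $\R^n$. Since $\Phi\to0$ at infinity, $v$ is bounded on one side near infinity. Being continuous, it is bounded on that side in all of $\R^n$. Let $w=v-\inf v$ or $w=\sup v-v$, according to the side. Then $w$ is nonnegative and $\cL$-harmonic in $\R^n$, and $\inf w=0$. By Theorem~\ref{thm-interior}(b),
\begin{equation*}
\sup_{B_r}w\lesssim\inf_{B_r}w\longrightarrow0\quad\text{as }r\to\infty.
\end{equation*}
Hence $w=0$, so $v$ is a constant $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-FS}, uniqueness]
The proof of Theorem~\ref{thm-Liouville} did not use uniqueness. If $\widetilde\Phi\ge0$ also satisfies (i)--(iii), that theorem gives $\widetilde\Phi=a\Phi+b$ in $\R^n\setminus\{0\}$. Then $b=0$ by (iii) and $a=1$ by (i). Finally, $\widetilde\Phi(0)=\infty$, because an $\cL$-superharmonic function equals its lower limit at every point \cite[Theorem~1(i)]{KKP17}. This last fact serves only to fix the value at the origin and is used nowhere else.
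\end{proof}

\begin{remark}
If $\cL=(-\Delta)^s$, then $|x|^{2s-n}$ is a positive $\cL$-harmonic function in $\R^n\setminus\{0\}$ that vanishes at infinity. By Theorem~\ref{thm-Liouville} it is a multiple of $\Phi$. The conclusion of that theorem then reads $u=a|x|^{2s-n}+b$, which is \cite[Theorem~1.2]{KL25}.
\end{remark}

\end{document}
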